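\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the Sphere by Many Congruent Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{earth}{Earth Map Theorem}
\newtheorem*{tri}{Triangle Theorem}
\newtheorem*{corollary*}{Corollary}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
In any tiling of the sphere by sufficiently many congruent $n$-gons, all but an arbitrarily small proportion of the tiles lie in timezones or half timezones of bounded size. The polygon need not be convex, and the tiling need not be edge-to-edge. For triangles, we deduce that the tile belongs to one of five explicit families, and each family does occur.
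\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent polygons, with all vertices of degree $\ge 3$, are completely known. The triangles were classified in \cite{so,dav,ua}, the quadrilaterals in \cite{cly}, and the pentagons in \cite{wy1,wy2,awy,cly5}. The lists have a common shape. Apart from the tilings with a bounded number of tiles, such as the pentagonal subdivisions and their flips in \cite{wy2}, there are only earth map tilings and their modifications. This is the outcome of long case studies, which depend on the edge-to-edge condition.

Without the condition, the polygon may have any number of sides, and even the triangles are not classified. Dawson \cite{daw} settled the isosceles triangles, and Dawson and Doyle \cite{dd} studied the right triangles. Chen, Liang and Wang \cite{clw} settled the triangles with an angle outside ${\mathbb Q}\pi$, and outlined a scheme for the rest. In this paper, we prove that the common shape persists for all polygons and all tilings. Then we find the triangles that can tile with a large number of copies.

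An {\em $n$-gon} is a disk in the unit sphere bounded by a simple closed curve of $n\ge 3$ great arcs, with no angle equal to $\pi$. A {\em tiling} is a covering by $f$ congruent copies with disjoint interiors. Reflected copies are allowed.

Take a simple path from a point $v$ to its antipode $-v$, and rotate it about $v$ to a path that meets the first one only at $\pm v$. If a disk between the two paths is a union of tiles, then we call it a {\em timezone}. A {\em half timezone} is a union of tiles bounded by a simple path from $v$ to the equator of $v$ inside the hemisphere around $v$, a rotated copy meeting it only at $v$, and an arc of the equator. A half timezone and its mirror image form a timezone. The point $v$ may depend on the timezone.

\begin{earth}
For any $n$ and $\epsilon>0$, there are $F$ and $L$ with the following property. In any tiling of the sphere by $f>F$ congruent $n$-gons, at least $(1-\epsilon)f$ tiles lie in timezones or half timezones that consist of at most $L$ tiles.
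\end{earth}

\begin{tri}
There is $F$ such that, if a triangle tiles the sphere with $f>F$ copies, then its angles can be named $\alpha,\beta,\gamma$ so that one of the following holds:
\begin{enumerate}
\item $\alpha=\frac{4}{f}\pi$ and $\beta+\gamma=\pi$.
\item $\alpha=\frac{8}{f}\pi$ and $\beta=\gamma=\frac{1}{2}\pi-\frac{1}{4}\alpha$.
\item $\alpha=\frac{8}{f}\pi$, $\beta=\frac{1}{2}\pi-\frac{1}{2}\alpha$ and $\gamma=\frac{1}{2}\pi$.
\item $\alpha=\frac{6}{f}\pi$, $\beta=\frac{1}{3}\pi$ and $\gamma=\frac{2}{3}\pi-\frac{1}{3}\alpha$.
\item $\alpha=\frac{6}{f}\pi$, $\beta=\frac{1}{3}\pi-\frac{1}{3}\alpha$ and $\gamma=\frac{2}{3}\pi$.
\end{enumerate}
Conversely, for $f>F$, these triangles tile the sphere whenever $f$ is divisible by $2,4,4,6,6$ respectively.
\end{tri}

\begin{corollary*}
With finitely many exceptions, a triangle that tiles the sphere belongs to the five families, or tiles with $f=4$, or tiles with $f=8$ and has angles $\alpha$, $\frac{1}{2}\pi-\frac{1}{2}\alpha$, $\pi-\frac{1}{2}\alpha$.
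\end{corollary*}

The proofs use compactness, and give no values for $F$ and $L$. We also do not decide whether a member of the five families can tile when $f$ fails the divisibility condition.

\subsubsection*{Earth Map}

We call the universal cover of the sphere minus $\pm v$ the {\em strip}. Rotations about $v$ become translations of the strip. A timezone with angle $\omega$ at $v$ has area $2\omega$, and its translates by the multiples of $\omega$ tile the strip. We call this periodic tiling an {\em earth map}. If the timezone has $L$ tiles, then $\omega=\frac{2L}{f}\pi$. Therefore the earth map closes up to the usual earth map tiling of the sphere when $L$ divides $f$.

For each $n$, the Earth Map Theorem thus confines the search for tiles to configurations of bounded size: tilings with at most $F$ tiles, and timezones with at most $2L$ tiles.

\subsubsection*{The Five Families}

The first three families are classical \cite{ua,dd}. Two triangles of the first family form a lune of angle $\alpha$. The second family tiles an antiprism with a pyramid on each base. Two triangles of the third family form a triangle with angles $\alpha,\alpha,\pi-\alpha$, which is in the first family.

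The fourth family is in the list of known examples in \cite[Section 1]{clw}. The fifth is not in that list, but differs from the fourth only by the choice of a diagonal. We construct both for $f=6k$, $k\ge 5$. Let $a,b,c$ be the sides opposite to $\alpha,\beta,\gamma$. Glue two tiles by a half turn, along $b$ for the fourth family and along $c$ for the fifth. We get a parallelogram with short sides $a$ and angles $\pi-2\beta$, $2\pi-2\gamma$. Glue $k$ parallelograms cyclically along the long sides, each shifted by $a$ so that its acute corners lie on the sides of its neighbours. See Figure \ref{three}. Each boundary of the resulting band has $2k$ segments of length $a$, with alternating angles $2\pi-2\beta$, $2\pi-2\gamma$. It fits the cap formed by $2k$ alternately reflected tiles around a vertex $\alpha^{2k}$. We obtain a sphere of curvature $1$ without cone points, which must be the unit sphere. This proves the converse part of the Triangle Theorem.

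\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \b in {0,1}
\foreach \a in {0,1,2}
{
\begin{scope}[xshift=6*\b cm, xshift=1.039*\a cm]
\draw (0,0) -- (0.52,0.3) -- (2.598,-0.9) -- (2.078,-1.2) -- cycle;
\draw (0,0) -- (0,1.3) (0.52,0.3) -- (0.52,1.3)
      (2.078,-1.2) -- (2.078,-2.2) (2.598,-0.9) -- (2.598,-2.2);
\end{scope}
}
\foreach \a in {0,1,2}
{
\draw[xshift=1.039*\a cm] (0.52,0.3) -- (2.078,-1.2);
\draw[xshift=6cm, xshift=1.039*\a cm] (0,0) -- (2.598,-0.9);
}
\end{tikzpicture}
\caption{The fourth and fifth families. The vertical lines meet at the poles.}
\label{three}
\end{figure}

\subsubsection*{Outline of the Paper}

Section \ref{basic} passes to a limit of tilings with $f\to\infty$, and groups the tiles into rigid blocks. Almost every block contains a large fan, and all its patterns recur under small rotations about the center of the fan. Section \ref{reach} is the main step. It shows that a block extends to the opposite pole, or to a long straight line of the tiling along the equator. Section \ref{zones} cuts the blocks into timezones. Section \ref{triangles} classifies the triangles.

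\section{Basic Technique}
\label{basic}

We label the corners and sides of all tiles in the same way, and denote the angles by $\theta_1,\dots,\theta_n$. The area of a tile is
\[
A=\theta_1+\dots+\theta_n-(n-2)\pi=\tfrac{4}{f}\pi.
\]
A {\em vertex} is a point that is a corner of some tile. The corners at a vertex have angle sum $2\pi$ or $\pi$. In the second case the vertex is inside a side of another tile, and is a {\em half vertex}.

Following \cite{clw}, we use {\em extended edges}. These are the classes of sides generated by the relation of overlapping along an arc. An extended edge consists of two rows of sides, on the two banks of a great circle. Two consecutive sides in a row meet at a half vertex. Either both rows start together and stop together, at the two {\em ends}, or the extended edge is {\em closed} and fills the circle. In the first case, the two sequences of labelled and directed sides determine the relative positions of the tiles along it. Since sides cannot cross, at most one extended edge is closed.

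We will often use the following form of the classical chord argument.

\begin{lemma}\label{chord}
Suppose an arc has both ends on a latitude circle, and otherwise lies on one side of the circle. If the arc is disjoint from its rotation by $t$ about the poles, $0<|t|<\pi$, then the longitudes of its ends differ by less than $|t|$.
\end{lemma}

\begin{proof}
Otherwise the ends of two disjoint arcs in a disk alternate on the boundary.
\end{proof}

\subsubsection*{The Limit Tiling}

Fix $n$, and take the ultraproduct of a sequence of tilings with $f\to\infty$, along a non-principal ultrafilter. We treat it as one tiling, with infinite $f$ and infinitesimal $A$. From now on, {\em finite} means bounded by an ordinary integer. We write $x=O(y)$ if $x/y$ is finite, $x\ll y$ if $x/y$ is infinitesimal, and $x\approx y$ if $x-y$ is infinitesimal. The real number closest to a finite $x$ is $\st x$.

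Counting and dividing by $f$ gives the countably additive Loeb measure $\mu$ on the tiles, and on the corners \cite{loeb}. Ultraproducts of partial bijections preserve $\mu$.

A vertex is {\em large} if it has infinitely many corners. An extended edge is {\em large} if it is closed or has infinitely many sides. For every $K$, there are at most $2nf/K$ vertices and extended edges with at least $K$ corners or sides. Therefore a set with a bounded number of corners for each large object is a null set.

Two tiles are {\em linked} if they share an arc of an extended edge that is not large. A {\em route} is a finite sequence of consecutively linked tiles, with a chosen corner of the first tile. A {\em block} is a class of tiles connected by routes. The {\em pattern} of a route records the chosen corner, the orientation of the first tile, the two rows of each extended edge used, and the places of the tiles in these rows. There are countably many patterns. Two routes of the same pattern differ by a rotation of the sphere, and a tile lies on a bounded number of routes of a given pattern. Therefore the blocks are the classes of a countable measure preserving equivalence relation, and we may freely discard the blocks that meet a null set.

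A {\em tip} is a corner at a large vertex. The next proof replaces a real solution of the angle counting equations by a rational one. Similar linear algebra is used in \cite{clw,rao}.

\begin{lemma}\label{tip}
Almost every block has a tip, and almost every tip has angle $O(A)$.
\end{lemma}

\begin{proof}
Let $X$ be a union of blocks with $\mu(X)>0$. Let $p_i$ be the proportion of tiles in $X$ whose $i$-th corner is a tip. If $\theta_i\not\approx 0$, then $\theta_i$ appears a bounded number of times at any vertex, and $p_i=0$.

Almost every corner other than a tip is at a vertex that is neither large nor an end of a large extended edge. All corners at such a vertex belong to one block. Their multiplicities form a vector $x\in{\mathbb N}^n$ with $\sum x_i\theta_i=\pi$ or $2\pi$. Let $V\subset{\mathbb R}^n$ be the span of these vectors. Counting the corners in $X$ gives $(1,\dots,1)-p\in V$. Since $V$ is a rational subspace, there is a rational vector $q\ge 0$ with the same support as $p$, such that $(1,\dots,1)-q\in V$. Then $A-\sum q_i\theta_i$ is in ${\mathbb Q}\pi$ and is infinitesimal. Therefore
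\[
A=\sum q_i\theta_i.
\]
This implies $p\ne 0$, and $\theta_i=O(A)$ whenever $p_i>0$. Taking $X$ to be the union of the blocks without tips, and then the set of all tiles, gives the two claims.
\end{proof}

Let $\sigma$ send a tip to the next corner counterclockwise around the same vertex $v$. This corner exists and is in a linked tile, with at most one exception for each large vertex and each end of a large extended edge. Therefore $\sigma$ is almost everywhere a measure preserving bijection of the tips.

By the Poincar\'e recurrence theorem, for almost every tip $z$, any route from $z$ has copies of the same pattern from $\sigma^kz$, for infinitely many $k>0$ and infinitely many $k<0$. We may also require the copies to have large vertices and large extended edges in the same places. We call them {\em recurrent copies}. They are obtained by rotating about $v$ through angles $O(A)$. Any finite set of tiles in the block lies on one route, and therefore also has recurrent copies.

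\begin{lemma}\label{center}
Let $B$ be the block of a tip at $v$. For almost every tip, all tips of $B$ are at $v$ or $-v$, and any large extended edge containing a side of $B$ lies on the equator of $v$.
\end{lemma}

\begin{proof}
Fix a pattern, and a corner or side of its last tile. The pattern determines the position of this corner or side relative to the starting vertex $v$. Suppose the corner is not at $\pm v$, or the side is not on the equator.

For large finite $K$, consider the routes of this pattern whose starting vertex and final vertex or extended edge are large or have size $\ge K$. Suppose there are $m$ such routes. We may choose $m/C$ of them without common tiles, with $C$ independent of $K$. Draw a curve through the interior of each chosen route, from the starting vertex to the final object. We get a planar graph with at most $2nf/K+1$ nodes. Here we separate the objects that touch, by slightly shortening the extended edges and pushing the half vertices off them.

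Two routes from the same $v$ differ by a rotation about $v$. Only the identity fixes a point other than $\pm v$, and at most two such rotations preserve a great circle other than the equator. Therefore any two nodes are joined by at most two curves, and Euler's formula gives $m/C\le 6(2nf/K+1)$. Letting $K\to\infty$, we find that the exceptions of this pattern form a null set.
\end{proof}

Let $E$ be the union of the large extended edges on the equator of $v$. By going around a point of $B$ outside $E\cup\{\pm v\}$ and using Lemma \ref{center}, we see that the point is on no large object, and all tiles containing it belong to $B$. A tile touches only finitely many tiles at such points. We conclude the following, for finite polygonal paths in $B$.
\begin{itemize}
\item[$(*)$] Outside $E\cup\{\pm v\}$, a path meets only finitely many recurrent copies of any given path.
\end{itemize}

\section{Extent of a Block}
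\label{reach}

\begin{proposition}\label{extent}
Almost every block with a tip at $v$ has a tip at $-v$, or has a side in a large extended edge.
\end{proposition}

We need to exclude a block made of infinitely many layers, which become sparser and sparser and accumulate on a latitude. Suppose the proposition fails on a set of positive measure, and let $B$ be a typical block in the set. The proof is divided into three steps.

\subsubsection*{Step 1: Latitudes}

Take $v$ as the north pole. We use the longitude $\varphi$ and the height $h\in[-1,1]$, so that the area element is $dh\,d\varphi$.

A tile of $B$ can contain a pole only as a corner, because otherwise it overlaps its recurrent copies. A corner at $-v$ would be a tip, again by recurrence. Therefore $-v\notin B$. Moreover, $B$ does not touch $E$, and every point of $B$ other than $v$ has a neighbourhood covered by $B$. Therefore the set $H$ of heights of points of $B$ has no least element. We say a statement holds {\em eventually} if it holds for all $h\in H$ below some element of $H$.

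Join two tips of $B$ by an arc through a route, with both ends on a very small circle around $v$. By $(*)$, the arc has disjoint recurrent copies in both directions. Then Lemma \ref{chord} shows that the two tips are in the same $\sigma$-orbit. Therefore the tips of $B$ form one orbit $\sigma^kz$, $k\in{\mathbb Z}$.

Let $t_k$ be the angle from $z$ to $\sigma^kz$. By the ergodic theorem, the largest angle in the orbit appears with positive frequency. Therefore there is $\theta=O(A)$ with $\st(t_k/\theta)=(1+o(1))k$. Here and below, $o(1)$ refers to ordinary integers $k\to\infty$.

Any two points of $B$ other than $v$ are joined by a finite polygonal arc in $B\setminus\{v\}$, which has a disjoint recurrent copy. Applying Lemma \ref{chord} to the pieces of the arc between its meetings with a latitude, we get the following.
\begin{itemize}
\item[$(**)$] Two points of $B$ on the same latitude differ in longitude by $O(\theta)$. For points in a given finite set of tiles, the bound is uniform.
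\end{itemize}

Cut all tiles in the same way into finitely many triangles of diameter $<\frac{1}{10}$. Two triangles of $B$ have the same {\em type} if they differ by a rotation about $v$. There are countably many possible types, because there are countably many patterns. A height is {\em critical} if, for some possible type, it is the height of a corner or an extreme height of the great circle of a side. We choose one non-critical height between any two critical ones, and call the chosen heights {\em generic}. They form a countable set independent of $B$, and there are generic heights in $H$ below any element of $H$. A {\em chord} is a component of the intersection of a triangle with a generic latitude. A triangle has at most three chords on a latitude.

\subsubsection*{Step 2: Densities}

Let $h_1\in H$ be generic. Take a simple path $\Gamma$ along the sides of the tiles of $B$, from $v$ to the first point at height $h_1$. Consider the recurrent copies of $\Gamma$ together with all tiles touching $\Gamma\setminus\{v\}$. Each copy of $\Gamma$ meets a bounded number of others away from $v$. Therefore we may select a maximal family of copies that meet only at $v$. The selection can be made in the finite tilings, and is then measurable. We may assume that $\Gamma$ is selected and starts at $z$, and write $\Gamma_k$ for a selected copy starting at $\sigma^kz$.

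Moving each chord at height $h_1$ to the next chord eastwards is a measure preserving bijection. By recurrence, finitely many chords lead from the end of $\Gamma$ to the end of another selected copy. They cannot pass the ends of infinitely many copies. It follows that the latitude arc of angle $t_k$ from $\Gamma$ to $\Gamma_k$ consists of finitely many chords of $B$.

Let $D_k$ be the disk bounded by $\Gamma$, $\Gamma_k$ and this arc. It meets each latitude above $h_1$ in total longitude $t_k$. Its area is $O(A)$, and finitely many tiles cover its part near the boundary. Therefore $D_k$ is covered by finitely many tiles, and they all belong to $B$. By $(**)$, every point of $B$ above $h_1$ lies between two selected copies.

Assign each triangle to a tip in the same block, in a measurable way. By the ergodic theorem, the number of triangles of type $\tau$ assigned to $\sigma z,\dots,\sigma^kz$ is $(d(\tau)+o(1))k$, where $\sum_\tau d(\tau)<\infty$. More generally, for a real weight $g\ge 0$ on the types, the total weight divided by $k$ converges to $\sum_\tau d(\tau)g(\tau)$. The limit does not depend on the assignment, because its integral over any union of blocks is the integral of $g$ over the triangles of those blocks. This is the mass transport principle \cite{al}. We will need only countably many weights and assignments. Assigning a chord, or a piece of a side, according to the two consecutive selected copies that enclose it, we see that the same densities $d(\tau)$ apply to counting in $D_k$.

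Let $w_\tau(h)$ be the standard part of $\theta^{-1}$ times the total longitude of the chords of $\tau$ at height $h$. It is finite by $(**)$. Counting in $D_k$ gives
\begin{equation}\label{cover}
\sum_\tau d(\tau)w_\tau(h)=1,\quad\text{for generic }h\in H.
\end{equation}
Let $e(h)$ be the sum of $d(\tau)$ over the types that reach height $\le h$. Since $H$ has no least element, each type eventually leaves this sum. Therefore
\begin{equation}\label{tail}
e(h)\text{ is eventually smaller than any given positive real number.}
\end{equation}

\subsubsection*{Step 3: Contradiction}

The equations \eqref{cover} and \eqref{tail} say that the low latitudes are covered by few long chords. We consider two cases.

\subsubsection*{Case. Some $h_0\in H\setminus\{0\}$ satisfies $h\ge h_0-\frac{1}{10}|h_0|$ for all $h\in H$}

Any lower element of $H$ has the same property, and we may assume $h_0$ is generic. Let $I$ be the band $|h-h_0|\le\frac{1}{10}|h_0|$. Take a generic $h_1<h_0$ in $H$.

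A chord at height $h_1$ cuts its triangle into two parts. We claim that one part lies in $I$. Otherwise the triangle contains a great arc that crosses the chord and has both ends at the top height $h_*$ of $I$. By $(**)$, the arc has infinitesimal length. Then $h/h_*\approx 1$ on the arc, contradicting $h_1<h_0$.

Replace each chord on the bottom of $D_k$ by the rest of the boundary of such a part. We get a polygonal path $\eta$. Modulo $\pi$, it turns only at corners of the triangles, by plus or minus their angles. It starts along a side and ends along a rotated copy of the side. Along a great arc, the angle with the latitude changes by $-h\,d\varphi$. Therefore the total turning $Z$ at the corners satisfies
\begin{equation}\label{turn}
Z\equiv\int_\eta h\,d\varphi=h_1t_k+\sum\pm\text{area}(\text{part})\pmod{\pi}.
\end{equation}

We compare the two sides by an additive function, as in Dehn's invariant. Let $u=\theta|h_0|$. Choose a ${\mathbb Q}$-linear map $\lambda$ from the hyperreal numbers to ${\mathbb R}$, such that $\lambda(\pi)=0$, and $\lambda(x)=\st(x/u)$ for $x=O(u)$. The triangles have finitely many angle values. Let $M$ bound $|\lambda|$ on them. Then $M$ is independent of $h_1$, and
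\[
|\lambda(Z)|\le (9Me(h_1)+o(1))k,\quad
|\lambda(h_1t_k)|\ge(\tfrac{9}{10}-o(1))k.
\]
For any finite set of types, the triangles assigned to $k$ consecutive tips do not overlap, and occupy longitude at most $(1+o(1))k\theta$ on each latitude. Since $I$ has height at most $\frac{1}{5}|h_0|$, this implies
\[
\sum_\tau d(\tau)\st\bigl(\text{area}(\tau\cap I)/u\bigr)\le\tfrac{1}{5}.
\]
Each triangle contributes at most three parts. Applying $\lambda$ to \eqref{turn}, we get $\frac{9}{10}-\frac{3}{5}\le 9Me(h_1)$. This contradicts \eqref{tail}.

\subsubsection*{Case. There is no such $h_0$}

Now we can repeatedly move down in $H$ by one tenth of $|h|$. Therefore, for any hyperreal $s>0$,
\begin{equation}\label{scale}
\text{eventually }|h|<\tfrac{1}{2}s,\quad\text{or eventually }|h|>2s.
\end{equation}
In particular, eventually $|h|<\frac{1}{2}$.

Call a side of a triangle {\em short} if its length is $O(\theta)$, and {\em long} otherwise. The {\em inclination} $s$ of a side is the largest height on its great circle. This is also the distance from the pole of the great circle to the rotation axis.

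Suppose a triangle has a long side. Let $s$ be the inclination of its longest side, and let $y$ be the altitude on that side. The triangle does not overlap its rotation by some $t=O(\theta)$. The rotation moves a point by at most $t$, which is infinitesimal relative to the length of the side. It changes the distance to the great circle of the side by $O(ts)$. Applying this to a point in the middle of the triangle, we get
\begin{equation}\label{width}
y=O(\theta s).
\end{equation}
Therefore any other long side of the triangle makes an angle $\ll s$ with the longest side, and its inclination $s'$ satisfies $s'/s\approx 1$. We divide the triangles with long sides into {\em classes}, according to the relation $s'/s\approx 1$ between their inclinations.

There are finitely many side lengths. Therefore, in the region $|h|<\frac{1}{2}$, the longitude varies by at most $C\theta$ along a short side or a chord of a triangle without long sides, for one real constant $C$. Choose a generic $h_0\in H$ such that $|h|<\frac{1}{2}$ for all $h\le h_0$ in $H$, and $3Ce(h_0)<\frac{1}{4}$. By \eqref{cover}, there is a union $U$ of finitely many classes such that
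\[
m(h)=\sum_{\tau\subset U}d(\tau)w_\tau(h)
\]
satisfies $m(h_0)>\frac{1}{2}$.

Overlapping sides have the same inclination. Therefore the boundary of $U$ lies in short sides. For a generic $h_1<h_0$ in $H$, integrate $d\varphi$ around the part of $U\cap D_k$ between the heights $h_1$ and $h_0$. The integrals along $\Gamma$ and $\Gamma_k$ cancel, except on the short sides where $U$ lies on just one bank of $\Gamma$. What remains of them is $O(\theta)$, independently of $k$. Dividing by $k\theta$ and letting $k\to\infty$, we get
\begin{equation}\label{lower}
m(h_1)\ge m(h_0)-3Ce(h_0)>\tfrac{1}{4}.
\end{equation}

On the other hand, consider one class in $U$, with inclination $s$, and apply \eqref{scale}. If eventually $|h|>2s$, then the class eventually contributes nothing to $m(h)$. Suppose eventually $|h|<\frac{1}{2}s$. Since there are finitely many shapes of triangles, \eqref{width} holds uniformly in the class. Therefore each triangle of the class lies in a region $|\langle x,\nu\rangle|\le C'\theta s$, where $\nu$ is the pole of its longest side. On the latitude at height $h$,
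\[
\langle x,\nu\rangle=h\langle v,\nu\rangle+s'\sqrt{1-h^2}\cos(\varphi-\varphi_0),\quad s'/s\approx 1.
\]
Inside the region, the cosine has absolute value $<\frac{3}{5}$, and the derivative in $\varphi$ has absolute value $>\frac{1}{2}s$. Therefore $w_\tau(h)\le 8C'$ throughout the class, and the class contributes at most $8C'e(h)$. By \eqref{tail}, we get a contradiction to \eqref{lower}.

This completes the proof of Proposition \ref{extent}.

\section{Timezones}
\label{zones}

\begin{proof}[Proof of the Earth Map Theorem]
Suppose the theorem fails for $n$ and $\epsilon$. For each $j$, take a tiling that violates it with $F=L=j$, and form the limit tiling. It is enough to show that almost every tile lies in a timezone or half timezone with finitely many tiles. Then countable additivity gives a finite $L$ that works for a set of measure $>1-\epsilon$. This $L$ works in the $j$-th tiling for infinitely many $j$, a contradiction.

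Let $T$ be a tile in a typical block $B$. By Lemma \ref{tip}, the block has a tip $z$ at a vertex $v$. Draw a curve from $z$ to $T$ through the interior of a route. By Proposition \ref{extent}, we have two cases.

Suppose $B$ has no side in a large extended edge. Then there is a simple path $\Gamma$ from $v$ to $-v$ along the sides of $B$. By $(*)$, there are recurrent copies $\Gamma_-$ and $\Gamma_+$ on the two sides of $z$ that avoid each other and the curve, except at the poles. They bound a timezone containing $T$. Its angle is $\omega=O(A)$, so the number $2\omega/A$ of its tiles is finite.

Suppose $B$ has a side in a large extended edge. By Lemma \ref{center}, there is a simple path $\Gamma$ along the sides of $B$, avoiding $-v$, from $v$ to its first point $x$ in $E$. The ends of the recurrent copies divide a part of the equator into consecutive arcs. If such an arc is not in $E$, then it contains an end of a large extended edge on the equator. For a given pattern, each such end accounts for a bounded number of arcs. Therefore, after discarding a null set, all these arcs lie in $E$.

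If $\Gamma$ met the equator before $x$, then we could apply Lemma \ref{chord} to its last arc between two points of the equator, using disjoint recurrent copies in both directions. This would put the earlier point in $E$, contradicting the choice of $x$. Therefore $\Gamma$ stays in the hemisphere around $v$. Choosing $\Gamma_-$ and $\Gamma_+$ as before, we get a half timezone. It contains $T$, because the curve does not meet $E$. It has $\omega/A$ tiles, which is finite.
\end{proof}

\section{Classification of Triangles}
\label{triangles}

Suppose there are tilings with $f\to\infty$ by triangles outside the five families. We pass to the ultraproduct. By the Earth Map Theorem, the triangle has an earth map with a finite number $L$ of tiles in each period. All the counting below is for one period. Since $A=\frac{4}{f}\pi$, we only need to derive the relations between the angles in the Triangle Theorem.

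Let $\alpha\le\beta\le\gamma$, with opposite sides $a,b,c$. We write $\alpha^k\beta^l\gamma^m$ for a vertex with these corners, and reserve the word vertex for points other than the poles. The corners at the two poles have total angle $2\omega=LA$, and are infinitesimal. This implies $\alpha\approx 0$ and $A\le\alpha+\beta$. Therefore $\gamma<\pi$, and the triangle is convex.

An infinite extended edge of the earth map contains two translates of a side, and is a complete geodesic invariant under a translation. Unless it is the equator, it crosses its translate by $\omega$. Therefore all extended edges off the equator are finite. If there is no half vertex, then the earth map is edge-to-edge. In that case we have the {\em parity condition}: the corners at a vertex have an even number of sides of each length.

\subsection{Two Small Angles}

\begin{proposition}\label{two}
If $\beta\approx 0$, then the triangle is in the first family.
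\end{proposition}

\begin{proof}
Let $\delta=\pi-\gamma$. We assume $\delta\ne\alpha,\beta$, and derive a contradiction. By polarity, $\alpha,\beta,\delta$ are the sides of an infinitesimal triangle with opposite angles $a,b,\pi-c$. Therefore
\[
\beta-\alpha<\delta<\alpha+\beta,\quad c\approx a+b.
\]
We also have $a\le b<c<a+b$. Adjacent sides lie on infinitely close great circles. Therefore all sides are infinitely close to meridians, and all extended edges are finite. A vertex is either $\alpha^k\beta^l\gamma^2$ with $k\alpha+l\beta=2\delta$, or a half vertex $\alpha^k\beta^l\gamma$ with $k\alpha+l\beta=\delta$.

Suppose there is no half vertex. Then there are $\frac{1}{2}L$ vertices, which have fewer than $2L$ small corners in total. Some vertex has $0<k+l<4$, and the parity of $c$ gives $k+l=2$. By $\delta\ne\alpha,\beta$, the vertex is $\alpha\beta\gamma^2$ and $\alpha\ne\beta$. This violates the parity of $a$.

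Therefore there is a half vertex. By $\delta<\alpha+\beta$ and $\delta\ne\alpha,\beta$, every half vertex is $\alpha^j\gamma$, where $\delta=j\alpha$ and $j\ge 2$. Since $\alpha$ appears at the vertices no more often than $\gamma$, there is a vertex $\alpha^k\beta^l\gamma^2$ with $k\le 1$. We have
\[
l\beta=(2j-k)\alpha,\quad (j-1)\alpha<\beta<(j+1)\alpha,\quad \beta\ne j\alpha.
\]
The solutions are $(j,k,l)=(2,0,3)$, and $(k,l)=(1,2)$.

\subsubsection*{Case. $\alpha:\beta:\delta=3:4:6$}

By the cosine law, the standard parts $a_0,b_0$ of $a,b$ satisfy $2\cos a_0=\frac{43}{24}$ and $2\cos b_0=\frac{29}{18}$. Following the sides from pole to pole gives $\pi=ma_0+m'b_0$ for some integers $m,m'$. At a prime above $2$, the valuations of $e^{ia_0},e^{ib_0}$ are $\pm 3,\pm 1$. At a prime above $3$, they are $\pm 1,\pm 2$. Therefore $3|m|=|m'|$ and $|m|=2|m'|$. This implies $m=m'=0$, a contradiction.

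\subsubsection*{Case. $\alpha:\beta:\delta=2:(2j-1):2j$}

The possible vertices are $\alpha^j\gamma$, $\alpha^{2j}\gamma^2$, $\alpha\beta^2\gamma^2$. Let their numbers be $x>0$, $y$, $z$. Comparing the numbers of $\alpha$ and $\gamma$, we get $z\ge(j-1)(x+2y)\ge x$.

Call an extended edge {\em proper} if it has a half vertex in its interior. Its ends are exactly the places where adjacent corners meet along sides of different lengths. A proper extended edge with only one half vertex would give $c=2a$ or $b=2a$. The first implies $a\approx b$, contradicting the ratio $\alpha:\beta$. By the Euclidean double angle relation $\beta^2=\alpha(\alpha+\delta)$, the second implies $(2j-1)^2=4(j+1)$, also impossible. Therefore the number of ends of proper extended edges is at most $x$.

The corners at $\alpha\beta^2\gamma^2$ have four $a$-sides, three $b$-sides and three $c$-sides. Therefore each such vertex has an end of a proper extended edge. By $z\ge x$, all the inequalities are equalities. Every proper extended edge has exactly two half vertices, and all its ends are at vertices $\alpha\beta^2\gamma^2$ that have no other such end. At each end, $b$ is then opposite to $c$.

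An $a$-side in such an extended edge would give $b+a+b=c$, which is impossible. Therefore every $a$-side exactly matches another $a$-side. This fails at $\alpha^j\gamma$, where there is only one $a$-side.
\end{proof}

\subsection{One Small Angle}

Now suppose $\beta\not\approx 0$. Then each pole has $N=\omega/\alpha$ tiles, and $L\ge 2N$. By the sine law, the {\em base} $a$ is infinitesimal. The {\em legs} $b,c$ have the same standard part $\rho$, and the cosine law gives
\begin{equation}\label{rho}
\cos\rho=1-\frac{A}{\alpha}=1-\frac{2N}{L},\quad
\beta+\gamma=\pi-\alpha\cos\rho.
\end{equation}
If $\cos\rho=0$, then we have the first family. We assume $0<\cos\rho<1$.

\subsubsection*{Layers}

Each tile is infinitely close to a real great arc of length $\rho$, its {\em axis}. Every real translate of an axis is an axis, and two axes cannot cross. An axis cannot lie on the equator, because the tile would overlap its translate by $\omega$. Therefore the height is strictly monotone along each axis, and the axes passing through the same height lie on translates of one geodesic.

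The $N$ tiles at the north pole form the first {\em layer}. Suppose a layer ends at distance $r<\pi$ from the north pole, and no axis passes through this latitude. The tiles immediately below have parallel axes starting at $r$, and we call them the next layer. Suppose $p$ of them have the base at the top, and $q$ of them have $\alpha$ at the top. At distance $x$ along the axis, let $r(x)$ be the distance to the pole, and let $\psi(x)$ be the angle with the meridian. Comparing the widths of the tiles with the width of a period, we get
\[
q\sin x+p\sin(\rho-x)=N\sin r(x)\cos\psi(x)=-N(\cos r(x))'
\]
for small $x>0$. Both sides are linear combinations of $\sin x$ and $\cos x$. Therefore the equality holds up to $x=\rho$, and there is no room for another tile before the layer ends. By induction, the earth map consists of layers. The equality and its derivative give
\begin{align}
p\sin\rho&=N\sin r\cos\psi, & q-p\cos\rho&=N\cos r, \label{top}\\
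q\sin\rho&=N\sin r'\cos\psi', & q\cos\rho-p&=N\cos r', \label{bottom}
\end{align}
where $r,\psi$ refer to the top of the layer, and $r',\psi'$ to the bottom. A layer is {\em upright} if $\psi=0$.

Two consecutive layers meet at a {\em rim}. We consider the real directions of the sides at a rim, modulo $\pi$. The direction of a base differs from that of its axis by $\pm\st\beta$. A base can only overlap sides from the other layer, because it is transversal to the legs of its own layer, and the tiles of one layer lie on the same bank of parallel bases. If an upright layer is followed by a layer that is not upright, then \eqref{top} and \eqref{bottom} show that the lower layer has fewer bases at the rim. Therefore some upper base overlaps a lower leg, and the lower layer starts with $\psi=\pm\st\beta$.

\begin{lemma}\label{half}
Suppose $\cos\rho=\frac{1}{2}$. Suppose also that $\beta\approx\frac{1}{2}\pi$, or every vertex has equal numbers of $\beta$ and $\gamma$. Then the triangle is in the second or third family.
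\end{lemma}

\begin{proof}
We have $\alpha+2\beta+2\gamma=2\pi$. Assume $\beta<\gamma\ne\frac{1}{2}\pi$. If every vertex has equal numbers of $\beta$ and $\gamma$, then every vertex is $\alpha\beta^2\gamma^2$. Otherwise $\beta\approx\frac{1}{2}\pi$, and some vertex has more $\gamma$ than $\beta$. By $2\gamma>\pi-\frac{1}{2}\alpha$, this vertex has no $\alpha$, and must be $\beta\gamma^3$. Then $\beta=\frac{1}{2}\pi-\frac{3}{4}\alpha$ and $\gamma=\frac{1}{2}\pi+\frac{1}{4}\alpha$. In either case there is no half vertex, and $\alpha\beta^2\gamma^2$ or $\beta\gamma^3$ violates the parity of $b$.
\end{proof}

\begin{proposition}\label{one}
If $\beta\not\approx 0$ and $\cos\rho>0$, then the triangle is in one of the last four families.
\end{proposition}

\begin{proof}
We consider three cases.

\subsubsection*{Case. $\beta\approx\frac{1}{2}\pi$}

If all layers are upright, then $\pi$ is a multiple of $\rho$. Since $\cos\rho$ is rational, we get $\cos\rho=\frac{1}{2}$, and Lemma \ref{half} applies.

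Otherwise the first layer that is not upright starts with $\psi=\pm\frac{1}{2}\pi$. By \eqref{top}, it has no base at its top rim. All $\beta,\gamma$ at this rim belong to the upper layer, and each occupies one of the two northern quadrants at its vertex. Therefore they come in pairs at half vertices. By \eqref{rho}, the pair is not $\beta\gamma$. We get $2\beta+k\alpha=\pi$ and $2\gamma+k'\alpha=\pi$, with $k+k'=2\cos\rho$. This implies $(k,k')=(1,0)$, and we have the third family.

\subsubsection*{Case. $\beta\not\approx\frac{1}{2}\pi$, and the second layer is upright}

At the first rim, a base can only overlap bases. Since the extended edges there are finite, the bases match exactly in pairs. The two tiles in a pair have parallel axes, and are therefore related by a half turn. Then every vertex at this rim has equal numbers of $\beta$ and $\gamma$, and \eqref{rho} gives $\cos\rho=\frac{1}{2}$. We have $L=4N$, and $p=q=N$ for the second layer. Therefore the third layer is the one at the south pole, and the same argument applies to the second rim. Now Lemma \ref{half} applies.

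\subsubsection*{Case. $\beta\not\approx\frac{1}{2}\pi$, and the second layer is not upright}

Let $\beta_0=\st\beta<\frac{1}{2}\pi$. Up to reflection, the legs of the second layer have direction $\beta_0$ at the first rim, and its bases have directions $0$ or $2\beta_0$.

If $b$ is opposite to $c$ at the north pole, then their extended edge can only continue with bases. This makes $c-b$ a multiple of $a$, contradicting $0<c-b<a$. Therefore the tiles of the first layer are alternately reflected, and their bases have alternating directions $\pm\beta_0$.

The bases of direction $-\beta_0$ can only overlap lower bases, and match them exactly. This implies $\beta_0=\frac{1}{3}\pi$. By \eqref{top}, we have $p=\frac{1}{2}N$, so that these are all the lower bases at the rim. Therefore each corner pair $\beta^2$ or $\gamma^2$ of the first layer is joined by exactly one more $\beta$ or $\gamma$. The angle sums must be
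\[
3\beta+k\alpha=\pi,\quad 3\gamma+k'\alpha=2\pi,\quad k+k'=3\cos\rho.
\]
If $k+k'=1$, then we have the fourth or fifth family.

It remains to exclude $\cos\rho=\frac{2}{3}$, for which $L=6N$. By \eqref{top} and \eqref{bottom}, the second layer has
\[
p=\tfrac{1}{2}N,\quad q=N,\quad \cos r'=\tfrac{1}{6},\quad |\tan\psi'|=\tfrac{\sqrt{3}}{2}.
\]
The third layer starts in a direction that differs from $\psi'$ by a multiple of $\frac{1}{3}\pi$. By \eqref{top}, it has $p=N$, $\frac{5}{4}N$ or $\frac{1}{4}N$, and
\[
p+q=\tfrac{1}{6}N+\tfrac{5}{3}p=\tfrac{11}{6}N,\;\tfrac{9}{4}N\text{ or }\tfrac{7}{12}N.
\]
Since $\cos\rho\ne\frac{1}{2}$, the same description holds from the south pole. The two outer layers at both poles use $5N$ tiles in total, and $N$ tiles remain between the heights $\pm\frac{1}{6}$. They cannot form one layer, because $N$ is not in the list. They cannot form more layers, because this needs at least $\frac{7}{6}N$ tiles. We get a contradiction.
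\end{proof}

Propositions \ref{two} and \ref{one} complete the proof of the Triangle Theorem.

\begin{proof}[Proof of the Corollary]
It remains to consider each of the finitely many $f\le F$. The triangles that tile with $f$ copies form a semialgebraic set, in terms of the sines and cosines of the angles. Such a set has finitely many components. In a component that is not a point, the triangles with an angle outside ${\mathbb Q}\pi$ are dense. By \cite{ua} for edge-to-edge tilings and by the main theorem of \cite{clw} for the others, a tiling triangle with such an angle has $f=4$, or has two supplementary angles, or is in the stated family with $f=8$, or is one particular triangle with $f=16$. These conditions are closed, and therefore hold on the whole component.
\end{proof}

\end{document}
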